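\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Capacity of Cooperative Networks with Spatially Random Wirelessly Powered Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the capacity of energy conserving networks whose relays are powered only by the signals they receive is studied, with no restriction on the protocol or the number of hops. For $N$ relays with arbitrary channel gains, the capacity is determined, up to a constant power factor and $O(\log N)$ bits, by the largest power that can be delivered to the destination. For Poisson distributed relays with Rayleigh fading, path loss exponent $\alpha>2$ and a fixed standby power, the capacity is determined to within a constant number of bits and a constant factor, at every source power $P$ and distance $d$. For $2<\alpha<4$ the optimal signal to noise ratio is of order $Pd^{-\alpha}\min\{d,P^{1/\alpha}\}^{4-\alpha}$ when $P\ge1$, so the relays extend the range from $P^{1/\alpha}$ to $P^{4/\alpha^2}$. For $\alpha>4$ no protocol improves on the direct link by more than a constant power factor. The smallest outage probability is shown to be $\exp(-\Theta(P^{\min\{2/\alpha,\,1/(\alpha-2)\}}))$.
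\end{abstract}

\section{Introduction}
A radio signal carries energy as well as information, so a relay can be kept alive by the transmission it is asked to forward. This is the idea of simultaneous wireless information and power transfer (SWIPT), introduced in \cite{Var,GS}. The power splitting receiver of \cite{ZZH} was applied to relaying in \cite{Nas}.

The closest work to the present one is that of Ding, Krikidis, Sharif and Poor \cite{DKSP}, who place such relays according to a Poisson process in a disc. They analyze three two-hop decode-and-forward strategies and show that $N$ relays give diversity $N+1$, assuming $\alpha=2$ and a distant destination. They leave open general topologies, amplify-and-forward (AF) relaying, energy storage, and whether the relays should be near the source or the destination. Later papers treat storage \cite{Kri}, imperfect beamforming \cite{Iqb} and multi-hop chains \cite{Asi}, each for a prescribed protocol. Information theoretic results for small networks appear in \cite{FS}. These works do not say how much a field of wirelessly powered relays can achieve when every protocol is allowed.

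The theory of self-powered relays does not answer this question. There, capacity is known within a gap linear in $N$ in general \cite{ADT,NNC}, and AF is nearly optimal for certain two-hop networks \cite{GV,ND}, but the relay powers are given. With SWIPT they are chosen by the protocol. Relays may recharge one another, and a group of relays may focus its energy on a distant one.

This paper makes two contributions. {\it Firstly}, for an arbitrary energy conserving network, we show that sending information is almost as easy as sending energy: capacity is given by a power transfer problem to within $O(\log N)$ bits and a constant power factor. {\it Secondly}, for Poisson relays we obtain matching bounds on the power transfer efficiency, the capacity, the range and the outage exponent, for every $\alpha>2$. The main step is a converse showing that $n$ relays give a power gain of order at most $n^{2-\alpha/2}$ when $2<\alpha<4$, however they are selected and however many hops are used. The same exponent governs the power crossing a cut in a network of self-powered nodes \cite{OLT}, where the transmit powers are fixed.

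Section II treats fixed relays and Section III treats random relays. Section IV concludes the paper, and all longer proofs are in the appendix.

\section{Energy Harvesting Cooperative Networks with Fixed Relays}
Consider a source $0$, a destination $D$ and a finite set $V$ of full-duplex relays. The gain from node $k$ to node $j$ is $H_{jk}$, with $H_{jj}=0$. The gains are fixed and known to all nodes. At time $t=1,\dots,T$, node $k$ sends $X_k(t)$ and the signal incident on node $j$ is
\[
U_j(t)=\sum_{k\in V\cup\{0\}}H_{jk}X_k(t).
\]
The destination observes $U_D(t)+Z_D(t)$. Relay $j$ harvests a fraction $\theta_j(t)\in[0,1]$ of the incident power and observes
\[
Y_j(t)=\sqrt{1-\theta_j(t)}\,U_j(t)+Z_j(t).
\]
The noises are independent $\mathcal{CN}(0,1)$. Both $X_j(t)$ and $\theta_j(t)$ are arbitrary functions of the past observations of relay $j$. With $\|X\|^2=\frac1T\sum_t\mathcal E|X(t)|^2$, the constraints are
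\begin{equation}\label{budget}
\|X_0\|^2\le P,\qquad \|X_j\|^2\le\eta\big(\|\sqrt{\theta_j}\,U_j\|^2-\tau\big),\quad j\in V.
\end{equation}
Here $\eta\in(0,1]$ is the harvesting efficiency and $\tau\ge0$ is a standby power, paid throughout the transmission by every relay in $V$. This is the relay power rule of \cite[Eq.~(4)]{DKSP} with a fixed $\tau$. It is imposed only on average, so storage is unlimited. The capacity under \eqref{budget} is denoted by $C_V(P)$, and logarithms are to base two.

Write $h_d=H_{D0}$, $a=(H_{j0})_{j\in V}$, $b=(H_{Dj})_{j\in V}$ and $G=(H_{jk})_{j,k\in V}$. Fix $\kappa\in(0,1)$. The set $V$ is called {\it passive} if
\begin{equation}\label{passive}
\sqrt\eta\,\|G\|\le\kappa ,
\end{equation}
where $\|G\|$ is the operator norm. Thus the relays cannot gain energy by transmitting to one another. A physical channel has $\|G\|\le1$ and $\|b\|\le1$, so \eqref{passive} holds with $\kappa=\sqrt\eta$ whenever $\eta<1$.

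An {\it energy flow} is a family of vectors $x_k$, $k\in V\cup\{0\}$, in a complex Hilbert space such that
\begin{equation}\label{flow}
\|x_0\|^2\le P,\qquad \|x_j\|^2\le\eta(\|u_j\|^2-\tau)\quad(j\in V),\qquad\text{where } u_j=\sum_kH_{jk}x_k .
\end{equation}
Let $Q_V(P)$ be the largest value of $\|u_D\|^2$. If no flow exists, put $Q_V(P)=C_V(P)=0$. In terms of the Gram matrix of the $x_k$, this is a semidefinite program. Related programs bound the performance of passive scatterers and surfaces \cite{KM,SVH}.

\begin{theorem}\label{t1}
For every passive set $V$, $C_V(P)\le\log(1+Q_V(P))$. If $|V|=N\ge1$ and $\|b\|\le1$, then also
\begin{equation}\label{general}
C_V(3P)\ge\log\left(1+\frac{(1-\kappa)^4}{2(N+1)^3}\,Q_V(P)\right).
\end{equation}
For every $N=m^2$ there is such a network, with $\tau=0$, and a power $P$ for which $Q_V(P)\ge\eta\sqrt N$ and $C_V(3P)<9$.
\end{theorem}
\begin{IEEEproof}
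See the appendix.
\end{IEEEproof}

When $\tau=0$, $Q_V$ is linear in $P$. The capacity is then within $3\log(N+1)+\log(6/(1-\kappa)^4)$ bits of $\log(1+Q_V(P))$, for every topology. By the last statement, this gap has the right order in $N$. For random relays, the dependence on $N$ can be removed altogether.

\section{Energy Harvesting Cooperative Networks with Spatially Random Relays}
Let the source be at the origin and the destination at $(d,0)$, with $d\ge1$. The available relays form a Poisson process $\Phi$ of intensity $\lambda$ in the whole plane. As in \cite{DKSP}, for nodes at positions $\xi_j$ and $\xi_k$,
\[
H_{jk}=\frac{g_{jk}}{\sqrt{1+|\xi_j-\xi_k|^\alpha}},\qquad g_{jk}\sim\mathcal{CN}(0,1).
\]
The $g_{jk}$ are independent, except that reciprocity $g_{jk}=g_{kj}$ may be imposed. We assume $\alpha>2$.

This statistical model does not conserve energy by itself. It almost surely contains pairs of relays with $\eta|H_{jk}|^2>1$ in both directions, and these could supply each other with unlimited power. We therefore allow any finite {\it passive} set to be switched on, chosen with full knowledge of the positions and the fading:
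\[
C(P,d)=\sup\{C_V(P):V\subset\Phi\text{ finite and passive}\}.
\]
The empty set corresponds to direct transmission. For $r\ge1$ define
\[
\Psi(r)=\begin{cases}r^{4-\alpha},&2<\alpha<4,\\ (1+\ln r)^2,&\alpha=4,\\ 1,&\alpha>4.\end{cases}
\]
The positive constants $c$ and $K$ may change from line to line. They depend on $\alpha,\lambda,\eta,\kappa,\tau$, and on $\varepsilon$ or $R$ where these appear, but never on $P$, $d$ or $n$.

\subsection{Power transfer through $n$ relays}
Let $\Gamma_n$ be the supremum of $Q_V(1)$ over passive sets with $|V|\le n$, computed with $\tau=0$. It is the best end-to-end efficiency available with $n$ ideal relays.

\begin{theorem}\label{t2}
For every $\varepsilon>0$ there is a $K$ such that, for each $d\ge1$ and each $n\in\{1,2,\dots,\infty\}$, with probability at least $1-\varepsilon$,
\[
\frac1K\le\frac{\Gamma_n}{d^{-\alpha}\,\Psi(\min\{\sqrt n,d\})}\le K .
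\]
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

For $2<\alpha<4$, an unlimited supply of relays therefore changes the path loss from $d^{-\alpha}$ to $d^{-(2\alpha-4)}$. On the other hand, selecting a single relay gains only a constant factor, even though it is selected from infinitely many.

\subsection{Capacity and range}
The following theorem is the main result of the paper.

\begin{theorem}\label{t3}
Let $\tau>0$, and define
\[
r=\min\big\{d,\max\{1,P^{1/\alpha}\}\big\},\qquad S(P,d)=Pd^{-\alpha}\,\Psi(r).
\]
For every $\varepsilon>0$ there is a $K$ such that, for each $P>0$ and each $d\ge1$, with probability at least $1-\varepsilon$,
\begin{equation}\label{main}
\log\big(1+S(P,d)/K\big)\le C(P,d)\le\log\big(1+K\,S(P,d)\big).
\end{equation}
The lower bound is achieved by direct transmission or by AF relays within distance $3r$ of the source.
\end{theorem}
\begin{IEEEproof}
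See the appendix.
\end{IEEEproof}

The two sides of \eqref{main} differ by at most $2\log K$ bits and by at most a factor $K^2$. The theorem also answers, up to constants, the design questions raised in \cite{DKSP}. For $2<\alpha<4$ it suffices to use about $r^2$ relays at distance about $r$ from the source, each with a fixed splitting ratio and a fixed gain. Relays placed elsewhere, decoding, stored energy and further hops together improve the signal to noise ratio by at most a constant factor.

\begin{corollary}
Let $\tau>0$, fix a rate $R>0$ and $\varepsilon>0$, and for $P\ge1$ put
\[
d_P=\begin{cases}P^{4/\alpha^2},&2<\alpha<4,\\ P^{1/4}(1+\frac14\ln P)^{1/2},&\alpha=4,\\ P^{1/\alpha},&\alpha>4.\end{cases}
\]
There is a $K$ such that $\mathcal P(C(P,d)\ge R)$ is at least $1-\varepsilon$ for $1\le d\le d_P/K$, and at most $\varepsilon$ for $d\ge Kd_P$.
\end{corollary}
\begin{IEEEproof}
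We have $S(P,d_P)=1$, and $S(P,td)\le t^{-c}S(P,d)$ for $t\ge1$. The claim follows from \eqref{main}.
\end{IEEEproof}

For example, at $\alpha=3$ the range grows as $P^{4/9}$ instead of $P^{1/3}$, although the relays bring no energy of their own.

\subsection{Outage probability}
Let $\mathcal P_{\rm out}=\mathcal P(C(P,d)<R)$ be the smallest outage probability at rate $R$.

\begin{theorem}\label{t4}
Let $\tau>0$, fix $d\ge1$ and $R>0$, and put $\omega=\min\{\frac2\alpha,\frac1{\alpha-2}\}$. For all sufficiently large $P$,
\[
\exp(-KP^{\omega})\le\mathcal P_{\rm out}\le\exp(-cP^{\omega}).
\]
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

In an unbounded field, the finite diversity order of \cite{DKSP} is thus replaced by a stretched exponential law. Note that for $\alpha>4$ the relays still improve reliability greatly, although they do not change the order of the range.

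\section{Conclusion}
We have determined the capacity of a Poisson network of wirelessly powered relays to within a constant, together with its range and outage exponent. The critical path loss exponent is four. Below it, the relays act as an antenna array whose size is limited by the number of nodes that the source can keep switched on.

The results rely on full channel knowledge and on \eqref{passive}, and they do not cover $\alpha=2$ in the Poisson model. The standby power also matters. If $\tau=0$, the lower bound in \eqref{main} remains valid, and Theorems \ref{t1} and \ref{t2} give the upper bound $\log(1+KPd^{-\alpha}\Psi(d))$. These agree when $\alpha>4$ or $P\ge d^\alpha$. The remaining regime for $\tau=0$ is not settled here.

\appendix
We begin with two facts about energy flows. Scalar matrices act on families of Hilbert space vectors in the usual way, with unchanged operator norm. A {\it gain} is a block diagonal operator $W=\mathrm{diag}(W_j)_{j\in V}$ with $\|W_j\|\le\sqrt\eta$. In a flow we have $\|x_j\|\le\sqrt\eta\|u_j\|$, so $x_j=W_ju_j$ for some gain, with each $W_j$ of rank at most one. This way of replacing power constraints by contractions is familiar in robust control \cite{MT}. Since $\|GW\|\le\kappa$,
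\begin{equation}\label{series}
u_V=\sum_{k\ge0}(GW)^kax_0,\qquad u_D=h_dx_0+b^TWu_V .
\end{equation}
This is an identity between the signals of any protocol, linear or not.

Next, let $A\subset V$, and let $f_j=\sum_{k\notin A}H_{jk}x_k$ be the signal arriving from outside $A$. Then $\|u_A\|\le\|f_A\|+\kappa\|u_A\|$, and hence
\begin{equation}\label{cons}
\|u_A\|\le\|f_A\|/(1-\kappa).
\end{equation}

\medskip
\noindent\textsl{Proof of Theorem \ref{t1}:}
The signals $X_k$ of any code form an energy flow, so $\|U_D\|^2\le Q_V(P)$. The noise $Z_D(t)$ is independent of the message, the past and $U_D(t)$. Fano's inequality, the Gaussian maximum entropy bound and Jensen's inequality then give the upper bound.

For \eqref{general}, take an optimal flow with gain $W$ and value $Q$. We may assume that it lies in $\mathbb C^{N+1}$. We first create spare energy at every relay, and then use it for decode-and-forward.

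For $i\in V$, replace $W_i$ by zero, keep $x_0$, and let $u^{(i)}$ be given by \eqref{series}. The difference $y=u_V-u_V^{(i)}$ equals $G$ applied to the vector with entries $W_jy_j$ for $j\ne i$ and $x_i$ for $j=i$. Hence
\[
\|y\|^2\le\kappa^2\Big(\sum_{j\ne i}\|y_j\|^2+\|u_i\|^2\Big).
\]
This gives $\|y_i\|\le\kappa\|u_i\|$, and so $\|u_i^{(i)}\|\ge(1-\kappa)\|u_i\|$.

During the first $(N+1)^2$ symbols, set every $\theta_j=1$. The nodes send the coordinates of the original flow scaled by $\sqrt T$, and then those of each of the $N$ modified flows scaled by $\sqrt{T/N}$. This uses average source power at most $2P$. The original flow pays for itself and for the standby power. In a modified flow no relay spends more than it harvests, and in the $i$th one relay $i$ spends nothing. Therefore every node $k$, including the source, has spare average power at least
\[
q_k=(1-\kappa)^2\|x_k\|^2/N .
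\]
For the rest of the block, set every $\theta_j=0$.

We now order the nodes, starting with the source. Let $A$ be the set of relays not yet listed, and define $f_j$ as in \eqref{cons}. Since $\|b\|\le1$,
\[
\sqrt Q\le\|f_D\|+\|u_A\|\le\frac{\sqrt2}{1-\kappa}\Big(\sum_{j\in A\cup\{D\}}\|f_j\|^2\Big)^{1/2}.
\]
Thus some $j\in A\cup\{D\}$ has $\|f_j\|^2\ge(1-\kappa)^2Q/(2(N+1))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{df}
\sum_{k\text{ listed}}|H_{jk}|^2q_k\ge\frac{(1-\kappa)^4Q}{2(N+1)^3}.
\end{equation}
Append $j$ to the list, and continue until $D$ has been appended. For nodes $j_0=0,j_1,\dots,j_m=D$, multi-level decode-and-forward with independent Gaussian inputs achieves every rate below $\min_{l\ge1}\log(1+\sum_{i<l}|H_{j_lj_i}|^2q_{j_i})$ \cite{XK}. With \eqref{df}, this proves \eqref{general}.

For the last statement, take $G=0$, $h_d=0$, $a_j=b_j=1/m$ and $P=m$. The flow $x_j=\sqrt\eta u_j$ gives $Q_V(P)\ge\eta m$. At source power $3m$, both $\|U_j\|^2$ and $\|X_j\|^2$ are at most $3/m$. Following \cite{ND}, we use cuts that split the relays. For a given code, placing $A\subset V$ on the destination side bounds the rate, up to a vanishing term, by
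\[
\Big(\sum_{j\in A}\|U_j\|^2+\Big\|U_D-\sum_{j\in A}X_j\Big\|^2\Big)\log e .
\]
Include each relay in $A$ independently with probability $1/m$. Each of the two terms has mean at most $3$, and $6\log e<9$. \hfill$\blacksquare$

\medskip
\noindent\textsl{Proof of Theorem \ref{t2}, upper bound:}
Put $\beta=\alpha/2-1>0$ and $\chi=\min\{1,\beta\}/2$, and define
\[
s_n(r)=\min\{r,\;r^\chi n^{(1-\chi)/2}\},\qquad s_\infty(r)=r.
\]
The first lemma controls all choices of relays at once.

\begin{lemma}\label{block}
Let two disjoint deterministic regions be contained in discs of radii $r,r'\ge1$ and lie at distance at least $\delta\ge0$ from each other. Let $M$ be the largest norm of a submatrix of $H$ with at most $n$ rows indexed by nodes in the first region and at most $n$ columns indexed by nodes in the second. Then
\[
\|M\|_{L^6}\le K\min\{1,\delta^{-\alpha/2}\}\,\big(s_n(r)+s_n(r')\big).
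\]
\end{lemma}
\begin{IEEEproof}
Condition on the positions. The entries are independent Gaussians of variance at most $\sigma^2=\min\{1,\delta^{-\alpha}\}$. Suppose that the first region has $m\ge1$ nodes, and put $\nu=\min\{m,n\}$. For each support of size $\nu$, take a $1/4$-net of the unit sphere with at most $9^{2\nu}$ points. The logarithm of the total number of points is at most
\[
\nu\ln(81em/\nu)\le K\min\{m,\;m^\chi n^{1-\chi}\}.
\]
Do the same in the second region. Then $M\le2\max|y^*Hy'|$ over the two nets, and each $y^*Hy'$ is Gaussian with variance at most $\sigma^2$. The maximum of $J$ such variables has $L^6$ norm at most $K\sigma\sqrt{1+\ln J}$. Finally, $m$ is at most $2$ plus a Poisson variable of mean at most $\lambda\pi r^2$, so $\|m\|_{L^6}\le Kr^2$. Averaging over the positions gives the claim.
\end{IEEEproof}

Let $a_\Phi=(H_{j0})_{j\in\Phi}$. Applying Lemma \ref{block} to dyadic annuli shows that $\|a_\Phi\|$ has finite $L^6$ norm, because $\sum_m2^{-m\alpha/2}2^m<\infty$.

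A {\it $k$-hop field} is a vector
\[
y=GW^{(k-1)}\cdots GW^{(1)}ae,
\]
where $V$ is any passive set, the $W^{(i)}$ are any gains, and $\|e\|\le1$. Let $\Pi_B$ denote the projection onto the nodes in a region $B$. A gain multiplied by such a projection is again a gain. The next lemma shows that no protocol can move much energy far from the source.

\begin{lemma}\label{local}
For $k\ge1$ and $\rho\ge0$ there is a random variable $L_k(\rho)$, depending only on the positions and the fading, such that every $k$-hop field satisfies $\|\Pi_{\{|\xi|>\rho\}}y\|\le L_k(\rho)$, and
\[
\|L_k(\rho)\|_{L^3}\le Kk^{1+\alpha/2}\kappa^k\max\{1,\rho\}^{-\beta}.
\]
\end{lemma}
\begin{IEEEproof}
For $\rho<1$, take $L_k(\rho)=\kappa^{k-1}\|a_\Phi\|$. For $\rho\ge1$, let $B_i$ be the closed disc of radius $i\rho/k$ about the source, $0\le i\le k$.

Expand $y$ as a sum over paths of $k$ hops. A path ending outside $B_k$ has a first index $i\ge1$ at which its $i$th node lies outside $B_i$. Its $i$th hop then goes from $B_{i-1}$ to the complement of $B_i$. Collecting the paths with a given $i$ amounts to inserting $\Pi_{B_1},\dots,\Pi_{B_{i-1}}$ after the first $i-1$ hops and $\Pi_{B_i^c}$ after the $i$th.

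The signal entering hop $i$ has norm at most $\kappa^{i-2}(1+\|a_\Phi\|)$. The later hops contribute a factor at most $\kappa^{k-i}$. We may therefore take
\[
L_k(\rho)=\kappa^{k-2}(1+\|a_\Phi\|)\sum_{i=1}^kM_i ,
\]
where $M_i$ is the norm of the block of $H$ from all nodes in $B_{i-1}$ to all nodes outside $B_i$.

Split the rows of this block into those within distance $2\rho$ of the source ($m=0$) and the annuli $2^m\rho<|\xi|\le2^{m+1}\rho$ ($m\ge1$). The $m$th part is at distance at least $2^{m-1}\rho/k$ from $B_{i-1}$. Lemma \ref{block} with $n=\infty$ gives
\[
\|M_i\|_{L^6}\le K\sum_{m\ge0}(2^m\rho/k)^{-\alpha/2}\,2^m\rho\le Kk^{\alpha/2}\rho^{-\beta}.
\]
H\"older's inequality completes the proof.
\end{IEEEproof}

Now consider any flow with $\|x_0\|\le1$ on a passive set with $|V|\le n$. By \eqref{series}, $u_D=\sum_{k\ge1}t_k$, where
\[
t_1=h_dx_0,\qquad t_k=b^TW(GW)^{k-2}ax_0\quad(k\ge2).
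\]
Fix $k$, and apply the same path decomposition with discs $B_i$ of radius $id/(2k)$. The destination lies outside $B_k$. Hence, for any unit vector $e'$,
\begin{equation}\label{cut}
\langle e',t_k\rangle=\sum_{i=1}^k\big\langle f_i',\;\Pi_{B_i^c}H\,\Pi_{B_{i-1}}f_i\big\rangle .
\end{equation}
Here $f_1$ is $x_0$, placed at the source, and for $i\ge2$ the vector $f_i$ is a gain applied to an $(i-1)$-hop field. Likewise $f_k'$ is $e'$, placed at the destination. For $i<k$,
\[
f_i'=W^*(G^*W^*)^{k-i-1}\bar be'
\]
is a gain applied to a $(k-i)$-hop field sent by the destination through the adjoint channel. That channel has the same distribution and the same passive sets, so Lemma \ref{local} applies to it. All the vectors $f_i$ and $f_i'$ are supported on at most $n$ nodes.

Let $E_0$ be the closed unit disc about the source, and let $E_\mu=\{2^{\mu-1}<|\xi|\le2^\mu\}$ for $\mu\ge1$. Define $E'_\nu$ in the same way about the destination. By Lemma \ref{local}, $\|\Pi_{E_\mu}f_i\|$ and $\|\Pi_{E_\nu'}f_i'\|$ are bounded by random variables that do not depend on $V$ or the flow. Their $L^3$ norms are at most
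\[
Kk^{1+\alpha/2}\kappa^i2^{-\beta\mu}\qquad\text{and}\qquad Kk^{1+\alpha/2}\kappa^{k-i}2^{-\beta\nu},
\]
respectively.

Only indices with $2^\mu\le d$ contribute to \eqref{cut}. The regions $E_\mu\cap B_{i-1}$ and $E_\nu'\setminus B_i$ are at distance at least $d/(2k)$, and at least $2^{\nu-2}$ when $2^\nu\ge6d$. In all cases their distance is at least $\max\{d,2^\nu\}/(12k)$. We bound the block between them by Lemma \ref{block}, apply H\"older's inequality to the three factors, and sum over $i$ and $k$. Since $\sum_kk^{3+3\alpha/2}\kappa^k<\infty$,
\begin{equation}\label{double}
\mathcal E\sqrt{\Gamma_n}\le K\sum_{2^\mu\le d}\ \sum_{\nu\ge0}2^{-\beta(\mu+\nu)}\,\frac{s_n(2^\mu)+s_n(2^\nu)}{\max\{d,2^\nu\}^{\alpha/2}} .
\end{equation}

The ratio $s_n(r)/r$ is nonincreasing in $r$. Therefore, for $2^\nu>d$, the terms $2^{-(\beta+\alpha/2)\nu}s_n(2^\nu)$ decay geometrically, with ratio at most $2^{2-\alpha}$. It follows that the right side of \eqref{double} is at most
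\[
Kd^{-\alpha/2}\sum_{2^\mu\le d}2^{-\beta\mu}s_n(2^\mu).
\]
The terms of this sum equal $2^{(2-\alpha/2)\mu}$ while $2^\mu\le\sqrt n$. After that they decay with ratio $2^{\chi-\beta}<1$. Hence
\[
\mathcal E\sqrt{\Gamma_n}\le K\sqrt{d^{-\alpha}\,\Psi(\min\{\sqrt n,d\})},
\]
and Markov's inequality gives the upper bound. \hfill$\blacksquare$

\medskip
\noindent\textsl{Proof of Theorem \ref{t2}, lower bound:}
Two lemmas are needed, and both are used again below. The first finds a large passive array. Selecting a submatrix by Grothendieck factorization is a known device; see \cite{Tro}.

\begin{lemma}\label{array}
For all $d\ge1$ and all $\rho$ larger than a constant, the following holds with probability at least $1-e^{-c\rho^2}$. The square $[-2\rho,-\rho]\times[0,\rho]$ contains a set $V$ with $c\rho^2\le|V|\le\rho^2$ and $\|G\|\le\kappa/2$, such that
\begin{equation}\label{sizes}
c\le\rho^{\alpha/2}|a_j|\le K,\qquad c\le(d+\rho)^{\alpha/2}|b_j|\le K\qquad(j\in V).
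\end{equation}
\end{lemma}
\begin{IEEEproof}
Place $\lfloor\rho/\ell\rfloor^2$ unit cells in the square on a grid of spacing $\ell\ge3$. Call a relay good if $|g_{j0}|$ and $|g_{Dj}|$ lie in $[1,2]$. Good relays satisfy \eqref{sizes}. The cells contain good relays independently, each with a fixed positive probability. Choose one good relay from every cell that has one, without looking at the fading between relays. By Chernoff's bound, the number $m$ chosen is at least $c\rho^2$, except with probability $e^{-c\rho^2}$.

Condition on this choice. In each row of the $m\times m$ matrix $G$, the variances sum to at most
\[
\sigma^2=\sum_{z\in\mathbb Z^2\setminus\{0\}}(\ell|z|/2)^{-\alpha}.
\]
As $\alpha>2$, we can fix the constant $\ell$ so that $96\sigma\le\kappa/2$. For $y,y'\in\{\pm1\}^m$, the variable $y^TGy'$ is Gaussian with variance at most $2m\sigma^2$, with or without reciprocity. All these variables have modulus at most $3m\sigma$, except with probability $4^me^{-9m/2}\le e^{-3m}$. By convexity, and by separating real and imaginary parts, $|y^TGy'|\le12m\sigma$ for all complex $y,y'$ with entries of modulus at most one.

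Grothendieck's theorem \cite[Thm.~2.1]{Pis} states that such a bound $B$ implies the existence of probability vectors $p,p'$ with
\[
|y^TGy'|\le2B\Big(\sum_jp_j|y_j|^2\Big)^{1/2}\Big(\sum_jp'_j|y'_j|^2\Big)^{1/2}\qquad\text{for all }y,y' .
\]
Discard the relays with $p_j>4/m$ or $p'_j>4/m$. At least $m/2$ remain, and on them $\|G\|\le24m\sigma\cdot4/m\le\kappa/2$.
\end{IEEEproof}

\begin{lemma}\label{af}
Let $\|G\|\le\kappa$ and $\Lambda=\sum_{j\in V}|a_jb_j|$. Suppose that a positive diagonal matrix $\Omega$ and a number $\gamma\in(0,1]$ satisfy
\[
\|\Omega G\Omega^{-1}\|\le1,\qquad \Lambda\ge\gamma\,\|\Omega a\|\,\|\Omega^{-1}b\| .
\]
Put $w=\min\{\gamma/4,\sqrt\eta/2\}$. Then $\Gamma_{|V|}\ge(w\Lambda/4)^2$. If also $P|a_j|^2>2+4\tau$ for all $j\in V$, then
\[
C(P,d)\ge\log\left(1+\frac{P(w\Lambda/4)^2}{1+\|b\|^2}\right).
\]
\end{lemma}
\begin{IEEEproof}
If $|h_d|\ge w\Lambda/4$, direct transmission proves both claims. Otherwise, let $\Theta$ be the diagonal unitary matrix with $\Theta_{jj}a_jb_j=|a_jb_j|$, and define
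\[
F(\zeta)=h_d+w\zeta\,b^T\Theta(I-w\zeta G\Theta)^{-1}a,\qquad|\zeta|=1 .
\]
The term of degree one is $w\zeta\Lambda$. Since $\Theta$ commutes with $\Omega$, the higher terms have total modulus at most $w^2\Lambda/(\gamma(1-w))\le w\Lambda/2$. Hence $|F(\zeta)|\ge w\Lambda/4$. The flow $x_j=w\Theta_{jj}u_j$ has $u_D=F(1)x_0$, which proves the first claim.

For the second, let $\theta_j=1/2$ and $X_j(t+1)=\sqrt2\,w\,\Theta_{jj}Y_j(t)$. The result is a stable linear channel with transfer function $F$. Its Gaussian noise has spectral density at most
\[
1+\frac{2w^2\|b\|^2}{(1-w)^2}\le1+\|b\|^2 .
\]
On such a channel, i.i.d.\ Gaussian codebooks of power $P'<P$ achieve the frequency average of $\log(1+P'|F|^2/\text{noise density})$ \cite{Gal,HM}. This tends to at least the stated rate as $P'\to P$.

It remains to check \eqref{budget}. In the random ensemble, $X_0(t)$ is independent of the relay signals at time $t$. Thus $\|U_j\|^2\ge P'|a_j|^2>2+4\tau$ for $P'$ close to $P$. By the law of large numbers over the codewords, $\|U_j\|^2>2+4\tau$ for all $j$ and $\|X_0\|^2\le P$ hold with probability tending to one. They therefore hold for some codebook with small error probability. For that codebook,
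\[
\|X_j\|^2\le w^2(\|U_j\|^2+2)\le\frac\eta4(\|U_j\|^2+2)\le\eta\Big(\frac12\|U_j\|^2-\tau\Big),
\]
as required.
\end{IEEEproof}

Let $\alpha\le4$ and $\rho\le d$. We claim that, with probability tending to one as $\rho\to\infty$, uniformly in $d$, there is a set $V$ within distance $3\rho$ of the source that satisfies the matrix hypotheses of Lemma \ref{af} and
\begin{equation}\label{good}
|V|\le\rho^2,\qquad \gamma\ge c,\qquad\|b\|\le K,\qquad\min_j|a_j|^2\ge c\rho^{-\alpha},\qquad\Lambda^2\ge c\,d^{-\alpha}\Psi(\rho).
\end{equation}
For $\alpha<4$, this follows from Lemma \ref{array} with $\Omega=I$.

For $\alpha=4$, put $m=\lfloor\frac12\log_4\rho\rfloor$ and $\rho_i=4^{-i}\rho\ge\sqrt\rho$ for $1\le i\le m$. Let $V$ be the union of the arrays given by Lemma \ref{array} at these scales, and let $\Omega$ equal $\rho_i$ on the $i$th array. For $i<i'$, the two squares are at distance at least $\rho_i/2$. By Lemma \ref{block}, the two blocks of $H$ between them have mean norm at most $K/\rho_i$. Even after multiplication by $\rho_i/\rho_{i'}$, this is at most $K/\sqrt\rho$.

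Since $m^2/\sqrt\rho\to0$, the off-diagonal blocks of both $G$ and $\Omega G\Omega^{-1}$ have total norm at most $\kappa/2$ with probability tending to one. Both matrices then have norm at most $\kappa$. Finally, \eqref{sizes} gives
\[
\Lambda\ge cmd^{-2},\qquad\|\Omega a\|^2\le Km,\qquad\|\Omega^{-1}b\|^2\le Kmd^{-4},
\]
and \eqref{good} follows.

Now take $\rho=\min\{\sqrt n,d\}$. If $\alpha\le4$ and $\rho$ exceeds a constant depending on $\varepsilon$, then \eqref{good} and Lemma \ref{af} prove the lower bound. In the other cases $\Psi(\rho)\le K$, and the direct link suffices, because $\mathcal P(|h_d|^2<td^{-\alpha})\le2t$. \hfill$\blacksquare$

\medskip
\noindent\textsl{Proof of Theorem \ref{t3}:}
We first bound the number of relays that can be kept on. Put $\rho=\max\{1,P^{1/\alpha}\}$. In any flow satisfying \eqref{flow}, each relay has $\|u_j\|^2\ge\tau$. By \eqref{series} and Lemma \ref{local}, every passive set that supports such a flow obeys
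\[
|V|\le\#\{j\in\Phi:|\xi_j|\le\rho\}+\frac P\tau\Big(\sum_{k\ge1}L_k(\rho)\Big)^2 .
\]
The right side does not depend on $V$. Its mean is at most $K(\rho^2+P\rho^{2-\alpha})\le K\rho^2$. Hence, with probability at least $1-\varepsilon/4$, all these sets have at most $n=\lceil K\rho^2\rceil$ relays.

Setting $\tau=0$ only relaxes \eqref{flow}, so on this event Theorem \ref{t1} gives $C(P,d)\le\log(1+P\Gamma_n)$. Since $\Psi(\min\{\sqrt n,d\})\le K\Psi(r)$, Theorem \ref{t2} yields the upper bound.

For the lower bound, take instead $\rho=\min\{d,(P/K_0)^{1/\alpha}\}$. The constant $K_0\ge1$ is chosen so that \eqref{good} implies $P|a_j|^2>2+4\tau$. If $\alpha\le4$ and $\rho$ exceeds a constant depending on $\varepsilon$, then $cr\le\rho\le r$, and \eqref{good} with Lemma \ref{af} gives $C(P,d)\ge\log(1+cS(P,d))$. Otherwise $\Psi(r)\le K$, and the direct link gives the same bound. In either case the failure probability can be made at most $\varepsilon/2$. \hfill$\blacksquare$

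\medskip
\noindent\textsl{Proof of Theorem \ref{t4}:}
Note that $\omega/2=1/\max\{\alpha,2\alpha-4\}$. For the upper bound on $\mathcal P_{\rm out}$, let $\rho=\delta P^{\omega/2}$ with a small constant $\delta$. For large $P$,
\[
\rho\ge d,\qquad P\rho^{-\alpha}\ge\delta^{-\alpha},\qquad P\rho^{4-2\alpha}\ge\delta^{4-2\alpha}.
\]
The array of Lemma \ref{array} has $\Lambda\ge c\rho^{2-\alpha}$ and $\|b\|\le K$, and it satisfies the matrix hypotheses of Lemma \ref{af} with $\Omega=I$ and $\gamma\ge c$. If $\delta$ is small enough, that lemma gives
\[
C(P,d)\ge\log(1+c\delta^{4-2\alpha})\ge R.
\]
Hence $\mathcal P_{\rm out}\le e^{-c\rho^2}$.

For the lower bound, require first that $P|h_d|^2\le(2^R-1)/9$. This event has probability at least $c/P$ for large $P$, and it is independent of the events used below.

If $\alpha\le4$, require also that $P|H_{j0}|^2<(1-\kappa)^2\tau$ for every $j\in\Phi$. By Poisson thinning, this has probability
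\[
\exp\Big(-\lambda\int_{\mathbb R^2}e^{-(1-\kappa)^2\tau(1+|\xi|^\alpha)/P}\,d\xi\Big)\ge\exp(-KP^{2/\alpha}).
\]
On this event, a flow on a nonempty passive set would satisfy, by \eqref{cons},
\[
\tau|V|\le\|u_V\|^2\le\frac{P\|a\|^2}{(1-\kappa)^2}<\tau|V| ,
\]
which is impossible. Only the direct link is available, so $C(P,d)<R$.

If $\alpha>4$, let $\rho=K_1P^{\omega/2}$, which exceeds $2d$ for large $P$. Require that no relay lie within distance $\rho$ of the source, an event of probability $e^{-\lambda\pi\rho^2}$. Given this event, $\sum_{j\in\Phi}|H_{j0}|^2$ and $\sum_{j\in\Phi}|H_{Dj}|^2$ have means at most $K\rho^{2-\alpha}$. With conditional probability at least $1/2$, both are at most four times this bound. Then \eqref{series} gives, for every passive set,
\[
\sqrt{Q_V(P)}\le\sqrt P\Big(|h_d|+\frac{\|a\|\,\|b\|}{1-\kappa}\Big)\le\frac13\sqrt{2^R-1}+KK_1^{2-\alpha}.
\]
For a large constant $K_1$, this is at most $\frac23\sqrt{2^R-1}$, so $C(P,d)<R$ by Theorem \ref{t1}.

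In both cases, the factor $c/P$ is absorbed into $\exp(-KP^\omega)$. \hfill$\blacksquare$

\end{document}
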